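\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Lawv}{\mathbb L}
\newcommand{\U}{\mathbb U}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Leg}{\mathcal L}
\newcommand{\model}[1]{\llbracket #1\rrbracket}
\newcommand{\pt}[1]{\langle #1\rangle}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\am}{\mathsf{am}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\graph}{\mathrm{graph}}
\newcommand{\fun}{\mathrm{fun}}
\newcommand{\PCFL}{\mathrm{PCF}^{\Lawv}}
\newcommand{\PCFA}{\mathrm{PCF}^{\Lawv}_{\am}}
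\newcommand{\cons}{\mathbin{::}}

\title{Convex Duality and the Lambda-calculus:\\
{\Large Full Abstraction for Tropical Semantics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a fully abstract tropical semantics for higher-order programs with
costs, non-determinism and recursion. The model is a cartesian closed category of
generalized metric spaces and concave maps, in which the Legendre transform gives
every functional, at every type, a tropical Taylor expansion. We show that it is
the extensional collapse of tropical power series with rational exponents, and that
the Lipschitz constant of a map equals the degree of its expansion. The transform
has an operational reading as an amortised derivative. Once this single operator is
added to PCF with costs, the model is fully abstract both for the cost preorder and
for a non-trivial contextual distance, and every computable element is definable.
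No family of first-order operators achieves this.
\end{abstract}

\section{Introduction}

Quantitative semantics attaches numbers to programs, such as running times,
probabilities or sensitivities. To compare programs by these numbers, we need to
know that they match what can be observed. The order of the model should be the
relation ``at least as cheap in every context'', and the distance of the model should
be the largest difference that a context can detect. These are two forms of
\emph{full abstraction}. For distances, even the right statement is unclear in a
language with unrestricted copying, since a context can use a program many times
and amplify a small difference \cite{CDL17,Ehr22}.

\subparagraph*{Matrices and functions}

Barbarossa and Pistone \cite{BP1} proposed the tropical semiring as a common ground
for program metrics \cite{RP10,AGHKC17} and for the differential $\lambda$-calculus
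\cite{ER03}. They work in the weighted relational model \cite{LMMP13}, where a
program is a \emph{matrix} giving the least cost of each way of using the input.
They read this matrix as a tropical power series, hence as a concave
\emph{function}. The Taylor expansion then writes a program as an infimum of
Lipschitz maps. They ask how much of this carries over to generalized metric spaces.

The two readings do not coincide. Different matrices give the same function, and the
differential operator distinguishes them. Since arguments of higher type are passed
as matrices, the model also separates programs that no context separates. Moreover,
the link between the two theories goes in one direction: a program that uses its
argument boundedly often is Lipschitz, but no converse is given. What is missing is a
model made of the functions themselves, with its own Taylor coefficients.

\subparagraph*{Convex duality and program semantics}

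We obtain such a model from the Legendre transform, which recovers canonical
coefficients from a concave function. The key fact is that a suitable form of this
transform is itself a concave and continuous operation. It can therefore be used
\emph{inside} the model, where it embeds the function space of the ground type into
the ground type, as the graph of a function does in Scott's $\mathcal P\omega$
\cite{Sco76}. It can also be used inside a program, where it is computed by averaging
finitely many runs. In this way it does for costs what the parallel operators do for
PCF in Plotkin's theorem \cite{Plo77}.

\subparagraph*{Contributions and outline of the paper}

After an overview in Section~\ref{sec:overview}, we prove the following.
\begin{itemize}
\item We build a cartesian closed category of generalized metric spaces in which
every morphism has a tropical Taylor expansion. It contains the cocompletion of every
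separable generalized metric space, and its finite types are the extensional collapse
of tropical power series with rational exponents. This is in
Sections~\ref{sec:legendre} and~\ref{sec:domains}.

\item We add one second-order operator $\am$ to $\PCFL$, the language of
\cite{LMMP13,BP1}, and we prove our main result (Theorem~\ref{thm:fa}): the model is
fully abstract for this language, for the cost preorder and for the contextual
distance that measures relative error. This distance quantifies over all contexts and
is non-trivial at every type. Every computable element of the model is definable
(Theorem~\ref{thm:def}). This is in Sections~\ref{sec:pcf} and~\ref{sec:fa}.

\item We show that an operator of second order is needed. The model is adequate but
not fully abstract for $\PCFL$ itself, and this remains so after adding any concave
first-order operators (Theorem~\ref{thm:fo}).

\item We prove that truncating the Taylor expansion gives the best Lipschitz upper
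approximation of a map. Hence, at all types, the Lipschitz constant equals the Taylor
degree. This is in Section~\ref{sec:lip}.
\end{itemize}

\section{A Derivative for Cost Functions}\label{sec:overview}

In this section we describe the new operator and the two distances on a small example.

\subparagraph*{The Tropical Derivative is not Extensional}

Consider a program that either pays $2$ and ignores its argument, or calls its
argument twice. If a call costs $t$, the best cost is $\min\{2,2t\}$. Now add a third
option: pay $1$ and make one call. The best cost is unchanged, because
\[
\min\{2,\,2t\}=\min\{2,\,1+t,\,2t\}.
\]
The coefficient of degree one, which the differential operator extracts, is $\infty$
for the first program and $1$ for the second. So it is not determined by the function.

\subparagraph*{Amortised Differentiation}

The difference disappears if calls are counted \emph{on average}. Over a long series
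of executions, the first program can alternate between its two options. It then makes
one call and pays $1$ per execution, exactly like the third option. We define the
amortised coefficient of degree $q$ as the least average cost of a mixture of runs
that makes fewer than $q$ calls on average. By Lagrangian duality, this number depends
only on the cost function. The operator $\am$ computes it for $q=1$. The inequality
``fewer than'' is strict in order to make the operator continuous, which is needed for
recursion.

\subparagraph*{Two Distances}

The \emph{additive} distance between two costs is their difference. It is the one used
for Lipschitz conditions, and copying amplifies it. The \emph{relative} distance is
the logarithm of their ratio. Copying does not amplify it: if each call becomes $10\%$
more expensive, then so does at most any number of calls. We use the first distance to
study sensitivity, and the second to obtain a contextual metric.

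\section{Concave Maps and the Legendre Transform}\label{sec:legendre}

Let $\Lawv=[0,\infty]$, with $0\cdot\infty=0$. We use the numerical order, which is the
reverse of the order of the Lawvere quantale: smaller means cheaper, and $\infty$
stands for divergence. Let $\U=\Lawv^{\N}$, with pointwise order and operations. We
write $t\cons u=(t,u_0,u_1,\dots)$ and $\pt t=(t,\infty,\infty,\dots)$.

\begin{definition}
Let $I,J$ be countable sets. We call $h:\Lawv^I\to\Lawv^J$ \emph{concave} if it is
monotone, commutes with infima of decreasing sequences, and satisfies
$h(pu+(1-p)v)\ge p\,h(u)+(1-p)h(v)$ for $0<p<1$.
\end{definition}

Constants and projections are concave. Concave maps are closed under tupling,
composition, sums, non-negative multiples and arbitrary infima.

\subparagraph*{One Variable}

For $g:\Lawv\to\Lawv$ and a real $q>0$ we set
\[
\Leg_q\,g=\inf_{0\le q'<q}\ \sup_{0\le t<\infty}\big(g(t)-q't\big),
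\qquad\qquad \Leg_0\,g=g(\infty).
\]
Thus, for $q>0$, $\Leg_q g$ is the infimum of the intercepts of the lines of slope less
than $q$ that lie above $g$ on $[0,\infty)$. A \emph{mixture} of a family of points is a
finite convex combination of them with rational weights.

\begin{lemma}\label{lem:leg}
\begin{enumerate}
\item Suppose that $g(t)=\inf_{i\in I}\{c_i+q_it\}$ for all finite $t$, with
$c_i,q_i\in[0,\infty)$, and let $q>0$. Then $\Leg_qg$ is the infimum of the $\bar c$ such
that some mixture $(\bar q,\bar c)$ of the points $(q_i,c_i)$ has $\bar q<q$.
\item If $g$ is concave, then $g(t)=\inf_{q\in\Q_{\ge0}}\{\Leg_qg+qt\}$ for all $t\in\Lawv$.
\item If $G:\Lawv^I\times\Lawv\to\Lawv$ is concave, so is $z\mapsto\Leg_q(G(z,-))$.
\end{enumerate}
\end{lemma}

\begin{proof}
1). A mixture gives a line $\bar c+\bar qt$ above $g$, so $\Leg_qg\le\bar c$ when
$\bar q<q$. Conversely, let $\Leg_qg<c<\infty$. Then $g(t)\le c'+q't$ for all finite $t$,
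for some $c'<c$ and $q'<q$. Let $Z$ be the convex hull of the points $(q_i,c_i)$, which is
not empty, and let $O=\{(a,b)\mid a<q,\ b<c\}$. If $Z$ and $O$ are disjoint, a line
separates them: there are $\alpha,\beta\ge0$, not both zero, with
$\alpha q_i+\beta c_i\ge\alpha q+\beta c$ for all $i$. If $\beta>0$, then $g(t)\ge c+qt$ at
$t=\alpha/\beta$. If $\beta=0$, then $g(t)\ge qt$ for all finite $t$. Both cases contradict
$g(t)\le c'+q't$. So $Z$ meets $O$, and since $O$ is open it contains a mixture.

2). Each term $\Leg_qg+qt$ is at least $g(t)$. For the converse we may assume
$g(t)<\infty$. If $t=\infty$, take $q=0$. If $0<t<\infty$, concavity and $g(0)\ge0$ make $g$
finite on $[0,\infty)$, so $g$ has a supporting line at $t$, of some slope $\sigma\ge0$. For
rational $q>\sigma$ we get $\Leg_qg+qt\le g(t)+(q-\sigma)t$. The case $t=0$ follows, since
the right-hand side of the formula is monotone in $t$ and $g(0)=\inf_kg(1/k)$.

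3). The case $q=0$ and monotonicity are clear. Fix $q'<q$ and $0<p<1$. For finite $t,t'$,
put $\bar z=pz+(1-p)z'$ and $\bar t=pt+(1-p)t'$. Then
\[
G(\bar z,\bar t)-q'\bar t\ \ge\ p\big(G(z,t)-q't\big)+(1-p)\big(G(z',t')-q't'\big).
\]
Taking the supremum over $t,t'$ and then the infimum over $q'$ gives the concavity
inequality. Now let $z^k$ decrease to $z$, and put $g_k=G(z^k,-)$ and $g=G(z,-)$. By 2),
$g$ is the infimum on $[0,\infty)$ of the lines that lie above some $g_k$. If
$\Leg_qg<c$, then by 1) a mixture of these lines has slope less than $q$ and intercept
less than $c$. Only finitely many lines are involved, so the mixture lies above $g_k$ for
large $k$. Hence $\Leg_qg_k<c$ for such $k$.
\end{proof}

\subparagraph*{Infinitely Many Variables}

Let $W$ be the set of finitely supported sequences $\mu$ of non-negative rationals, that
is, of finite multisets over $\N$ with rational multiplicities. We put
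$\mu u=\sum_i\mu_iu_i$, and we call $|\mu|=\sum_i\mu_i$ the \emph{degree} of $\mu$. Writing
$\mu$ as a finite list, we define the \emph{Taylor coefficients} of $h:\U\to\Lawv$ by
\[
\partial_{()}h=h(\infty,\infty,\dots),\qquad
\partial_{q\cons\mu}h=\Leg_q\big(t\mapsto\partial_\mu(h(t\cons-))\big).
\]
Since $\partial_{(0)}h=\partial_{()}h$, trailing zeros in the list do not matter. The map
$\partial_\mu$ is monotone, and for $0\le\epsilon<\infty$ and $0<\kappa<\infty$ we have
\begin{equation}\label{eq:equiv}
\partial_\mu(h+\epsilon)=\partial_\mu h+\epsilon,\qquad
\partial_\mu\big(\kappa\,h(-/\kappa)\big)=\kappa\,\partial_\mu h,
\end{equation}
because the same facts hold for $\Leg_q$.

\begin{proposition}\label{prop:taylor}
\begin{enumerate}
\item If $G:\Lawv^I\times\U\to\Lawv$ is concave, so is $z\mapsto\partial_\mu(G(z,-))$.
\item If $h:\U\to\Lawv$ is concave, then $h(u)=\inf_{\mu\in W}\{\partial_\mu h+\mu u\}$.
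\item If $\nu\in W$, $c<\infty$ and $h(u)\le c+\nu u$ for all $u$, then
$\partial_{(1+\epsilon)\nu}h\le c$ for every rational $\epsilon>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
1) follows from Lemma~\ref{lem:leg}.3 by induction on the list $\mu$.

2). Let $u|k=(u_0,\dots,u_{k-1},\infty,\infty,\dots)$. We show by induction on $k$ that the
infimum over the lists of length $k$ is $h(u|k)$.  For $k=0$ this is the definition. For the
step, let $u=t\cons v$ and $g_\mu(t')=\partial_\mu(h(t'\cons-))$, which is concave by 1). With
$\mu$ ranging over lists of length $k$, Lemma~\ref{lem:leg}.2 and the induction hypothesis give
\[
\inf_{q,\mu}\{\Leg_qg_\mu+qt+\mu v\}=\inf_\mu\{g_\mu(t)+\mu v\}=h(t\cons(v|k)).
\]
We conclude because $u|k$ decreases to $u$.

3). We use induction on the list $\nu$, the empty case being clear. Let $\nu=q\cons\nu'$. By
the induction hypothesis, $\partial_{(1+\epsilon)\nu'}(h(t\cons-))\le c+qt$ for all $t$. The
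transform $\Leg_{(1+\epsilon)q}$ of this line is $c$, also when $q=0$.
\end{proof}

Fix a computable bijection $(\mu,n)\mapsto[\mu,n]$ from $W\times\N$ to $\N$. For a concave
$f:\U\to\U$ and for $c,u\in\U$ we define
\[
\graph(f)_{[\mu,n]}=\partial_\mu\big(f(-)_n\big),\qquad
\fun(c)(u)_n=\inf_{\mu\in W}\{c_{[\mu,n]}+\mu u\}.
\]
So $\fun$ reads a matrix as a tropical power series, as in \cite{BP1} but with rational
exponents. Proposition~\ref{prop:taylor}.2 says that $\fun(\graph(f))=f$.

\section{A Cartesian Closed Category of Tropical Domains}\label{sec:domains}

We now extend concavity to higher types, and we show that Taylor expansions extend with it.

\subparagraph*{Concave Spaces}

We follow the standard construction of diffeological and quasi-Borel spaces
\cite{BH11,HKSY17}. A \emph{concave space} is a set $X$ with a family of maps $\U\to X$,
called \emph{plots}, which contains the constants and is closed under precomposition with
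concave maps $\U\to\U$. A \emph{morphism} is a function that sends plots to plots. The plots
of $\Lawv^I$ are the concave maps. Since $\Lawv^I$ is a retract of $\U$, the morphisms
$\Lawv^I\to\Lawv^J$ are exactly the concave maps.

This category is cartesian closed. The plots of a product are the pairs of plots. The
exponential $[X,Y]$ is the set of morphisms, and $p:\U\to[X,Y]$ is a plot when
$(u,x)\mapsto p(u)(x)$ is a morphism $\U\times X\to Y$. Evaluation and currying preserve plots
directly from these definitions. By Lemma~\ref{lem:leg}.3 and
Proposition~\ref{prop:taylor}.1, the maps
\[
\Leg_q:[\Lawv,\Lawv]\to\Lawv,\qquad \graph:[\U,\U]\to\U,\qquad \fun:\U\to[\U,\U]
\]
are morphisms. For $\fun$ this holds because $\fun(c)(u)$ is concave in $(c,u)$.

\begin{definition}
A \emph{tropical domain} is a concave space $D$ with a partial order, \emph{shift} maps
$x\mapsto x+\epsilon$ for $0\le\epsilon<\infty$, and morphisms $s_D:D\to\U$ and $r_D:\U\to D$
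that are monotone, commute with shifts, and satisfy $r_D\circ s_D=\mathrm{id}$.
\end{definition}

We call $s_D(x)$ the \emph{coordinates} of $x$. Note that $x\le y$ iff $s_D(x)\le s_D(y)$, and
that $x+\epsilon=r_D(s_D(x)+\epsilon)$. The formula
\[
d_D(x,y)=\inf\{\epsilon\mid y\le x+\epsilon\}
\]
makes $D$ a generalized metric space in the sense of Lawvere \cite{Law73}, and $s_D$ an
isometry. The infimum is attained when it is finite, since this is so in $\U$.

\begin{lemma}\label{lem:dom}
A tropical domain is a complete lattice. Morphisms of tropical domains are monotone and
commute with infima of decreasing sequences. The pointwise infimum of a family of morphisms
is a morphism.
\end{lemma}

\begin{proof}
The infimum of $(x_i)$ is $r_D(\inf_is_D(x_i))$. The last claim follows, since infima of
concave maps are concave. Let $f:D\to E$ be a morphism. Then $F=s_E\circ f\circ r_D$ is concave,
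and $f=r_E\circ F\circ s_D$ is monotone. If $(x_k)$ decreases, then
\[
s_E f(\inf_kx_k)=F(\inf_ks_Dx_k)=\inf_kF(s_Dx_k)=\inf_ks_Ef(x_k),
\]
and we apply $r_E$.
\end{proof}

We write $\top$ for the greatest element. By the lemma, $\mathrm{fix}(f)=\inf_kf^k(\top)$ is a
fixed point of $f:D\to D$, and $\mathrm{fix}:[D,D]\to D$ is a morphism.

\begin{theorem}\label{thm:ccc}
Tropical domains form a cartesian closed category. The exponential $[D,E]$ has pointwise order
and shifts, and
\[
s_{[D,E]}(f)=\graph(s_E\circ f\circ r_D),\qquad r_{[D,E]}(c)=r_E\circ\fun(c)\circ s_D.
\]
In particular, every morphism $f:D\to E$ has the \emph{Taylor expansion}
\[
s_E(f(x))_n=\inf_{\mu\in W}\{c_{[\mu,n]}+\mu\,s_D(x)\},\qquad c=s_{[D,E]}(f).
\]
\end{theorem}

\begin{proof}
The one-point space is a tropical domain, and products are handled by the isomorphism
$\U\times\U\cong\U$ that interleaves coordinates. A shift of a morphism $f$ is a morphism, since
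$f(x)+\epsilon=r_E(s_Ef(x)+\epsilon)$. The two displayed maps are composites of morphisms. They
are monotone, and they commute with shifts by \eqref{eq:equiv}. From
$\fun\circ\graph=\mathrm{id}$ we get $\fun(c)=s_E\circ f\circ r_D$. This gives both
$r_{[D,E]}(c)=f$ and the expansion.
\end{proof}

\subparagraph*{Generalized Metric Spaces}

The category contains the usual metric data. Let $X$ be a non-empty generalized metric space,
with a sequence $(x_i)_{i\in\N}$ that is dense for the distance $X(x,x')+X(x',x)$. Its
\emph{cocompletion} $\mathcal PX$ is the set of $\varphi:X\to\Lawv$ such that
$\varphi(x)\le X(x,x')+\varphi(x')$. Order and shifts are pointwise, and $p$ is a plot when each
map $u\mapsto p(u)(x)$ is concave.

\begin{proposition}\label{prop:metric}
$\mathcal PX$ is a tropical domain, and $x\mapsto X(-,x)$ is an isometry. For $K>0$, every
$K$-Lipschitz map $h:X\to Y$ between two such spaces extends to a $K$-Lipschitz morphism
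$\mathcal PX\to\mathcal PY$.
\end{proposition}

\begin{proof}
Put $s(\varphi)_i=\varphi(x_i)$ and $r(u)(x)=\inf_i\{X(x,x_i)+u_i\}$. These are monotone morphisms
that commute with shifts. We have $r(s(\varphi))=\varphi$ by density, because
\[
\varphi(x)\le X(x,x_i)+\varphi(x_i)\le X(x,x_i)+X(x_i,x)+\varphi(x).
\]
The isometry claim is the triangle inequality. The extension of $h$ sends $\varphi$ to the
function $y\mapsto\inf_i\{Y(y,h(x_i))+K\varphi(x_i)\}$. By the triangle inequality and density, it
sends $X(-,x)$ to $Y(-,h(x))$.
\end{proof}

\subparagraph*{The Extensional Collapse}

For simple types $A::=\iota\mid A\to A$, let $D_\iota=\U$, with $s=r=\mathrm{id}$, and let
$D_{A\to B}=[D_A,D_B]$. We write $s_A,r_A$ for the structure maps of $D_A$. This hierarchy can
also be described by matrices alone. Write $c\bullet u=\fun(c)(u)$, and define partial equivalence
relations on $\U$ as follows: $\approx_\iota$ is equality, and $c\approx_{A\to B}c'$ iff
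$u\approx_Au'$ implies $c\bullet u\approx_Bc'\bullet u'$. A matrix with $c\approx_Ac$ is
\emph{hereditarily extensional}.

\begin{theorem}\label{thm:collapse}
The maps $r_A$ induce bijections from the classes of $\approx_A$ onto $D_A$, and these bijections
commute with application.
\end{theorem}

\begin{proof}
It suffices to prove the following by induction on $A$:
(i) $s_Ax\approx s_Ax$; (ii) $u\approx u'$ implies $r_Au=r_Au'$; (iii) $u\approx u$ implies
$u\approx s_Ar_Au$; and, at arrow types, (iv) $r(c)(r_Au)=r_B(c\bullet u)$ whenever $c\approx c$ and
$u\approx u$. The case $\iota$ is trivial. Consider $A\to B$, and let $u\approx u'$.

For (i), $s(f)\bullet u=s_Bf(r_Au)=s(f)\bullet u'$ by (ii) at $A$, and we use (i) at $B$. For (ii),
$r(c)(x)=r_B(c\bullet s_Ax)=r_B(c'\bullet s_Ax)=r(c')(x)$ by (i) at $A$ and (ii) at $B$. For (iv),
$r(c)(r_Au)=r_B(c\bullet s_Ar_Au)=r_B(c\bullet u)$ by (iii) at $A$ and (ii) at $B$. For (iii), (iv)
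gives $s(r(c))\bullet u'=s_Br_B(c\bullet u')\approx c\bullet u'\approx c\bullet u$.
\end{proof}

\section{Tropical PCF with Amortisation}\label{sec:pcf}

\subparagraph*{Syntax and Runs}

The language $\PCFA$ is the simply typed call-by-name $\lambda$-calculus over $\iota$, with
constants $\mathbf Y:(A\to A)\to A$ and $\am:(\iota\to\iota)\to\iota$, and with the following terms
of type $\iota$, where $M,N,P:\iota$ and $\alpha\in\Q_{\ge0}$:
\[
\num0,\quad \op{succ}\,M,\quad \op{pred}\,M,\quad \op{ifz}(M,N,P),\quad M\sqcap N,\quad
\op{pay}_\alpha M.
\]
The last two are non-deterministic choice and the payment of a cost, written $M+N$ and
$\alpha\cdot M$ in \cite{BP1}. We call $\PCFL$ the fragment without $\am$. We leave
$\op{pred}\,\num0$ undefined, so that the value of a term can be tested with a single evaluation.

To count calls, runs use an infinite supply of \emph{meters} $a,b,\dots$, which are constants of
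type $\iota$. A \emph{weight} $w$ is an affine form in the meters, with non-negative rational
coefficients. The judgement $M\Downarrow^wn$ says that $M$ has a run of weight $w$ with result $n$.
Its rules are in Figure~\ref{fig:rules}. Programs and contexts contain no meters. For a closed
program $M:\iota$ we define its \emph{best-case cost} $\cost(M)\in\U$ by
\[
\cost(M)_n=\inf\{w\mid M\Downarrow^wn\}.
\]

\begin{figure}[t]
\begin{gather*}
\frac{}{\num0\Downarrow^00}\qquad
\frac{}{a\Downarrow^a0}\qquad
\frac{M\Downarrow^wn}{\op{succ}\,M\Downarrow^wn+1}\qquad
\frac{M\Downarrow^wn+1}{\op{pred}\,M\Downarrow^wn}\\[1.5ex]
\frac{M\Downarrow^w0\quad N\Downarrow^{w'}n}{\op{ifz}(M,N,P)\Downarrow^{w+w'}n}\qquad
\frac{M\Downarrow^wm+1\quad P\Downarrow^{w'}n}{\op{ifz}(M,N,P)\Downarrow^{w+w'}n}\\[1.5ex]
\frac{M_i\Downarrow^wn}{M_1\sqcap M_2\Downarrow^wn}\qquad
\frac{M\Downarrow^wn}{\op{pay}_\alpha M\Downarrow^{\alpha+w}n}\\[1.5ex]
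\frac{M[N/x]\,\vec P\Downarrow^wn}{(\lambda x.M)\,N\,\vec P\Downarrow^wn}\qquad
\frac{M\,(\mathbf YM)\,\vec P\Downarrow^wn}{\mathbf YM\,\vec P\Downarrow^wn}\\[1.5ex]
\frac{M\,a\Downarrow^{w_i+q_ia}n\quad(1\le i\le m)\qquad\sum_ip_iq_i<1}
     {\am\,M\Downarrow^{\sum_ip_iw_i}n}
\end{gather*}
\caption{Runs of $\PCFA$. In the last rule, $a$ occurs neither in $M$ nor in the $w_i$, and the
$p_i$ are positive rationals with sum $1$.}
\label{fig:rules}
\end{figure}

So $\am\,M$ runs $M$ several times on a fresh meter, keeps the average number of calls below one,
and pays the average of the remaining costs. Runs are finite, and they can be enumerated.

\subparagraph*{Interpretation}

We interpret $A$ by $D_A$ and $\mathbf Y$ by $\mathrm{fix}$. We set $\model{\num0}=\pt0$, and we
interpret the other operators by the morphisms
\begin{gather*}
\op{succ}(u)=\infty\cons u,\qquad \op{pred}(u)_n=u_{n+1},\qquad u\sqcap v=\min\{u,v\},\\
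\op{ifz}(u,v,v')=\min\Big\{u_0+v,\ \inf_{m>0}u_m+v'\Big\},\qquad \op{pay}_\alpha(u)=u+\alpha,\\
\am(f)_n=\Leg_1\big(t\mapsto f(\pt t)_n\big).
\end{gather*}

\begin{theorem}[Adequacy]\label{thm:adequacy}
For every closed program $M:\iota$ we have $\model M=\cost(M)$.
\end{theorem}

The proof is by a logical relation, with Lemma~\ref{lem:leg}.1 handling $\am$. It is given in
Appendix~\ref{app:adequacy}.

\section{Full Abstraction}\label{sec:fa}

\subparagraph*{Programming the Legendre Transform}

The operator $\am$ has one variable and a fixed budget. We first show that it is enough to compute
the coordinates of any program.

\begin{proposition}\label{prop:retract}
For every type $A$ there are closed programs $S_A:A\to\iota$ and $R_A:\iota\to A$ with
$\model{S_A}=s_A$ and $\model{R_A}=r_A$.
\end{proposition}

\begin{proof}
By the formulas of Theorem~\ref{thm:ccc}, it suffices to define $\graph$ and $\fun$. Below, $u$ and
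$v$ are the denotations of $M$ and $N$. Let $\Omega=\mathbf Y(\lambda x.x)$, which denotes $\top$. Let
$M;N=\op{ifz}(M,N,\Omega)$, which denotes $u_0+v$. The term
\[
\op{choose}=\mathbf Y\big(\lambda H\,G.\ G\,\num0\sqcap H(\lambda k.\,G(\op{succ}\,k))\big)
\]
sends $G$ to $\inf_k G\,\num k$. The term $\op{at}(M,k)=(\op{pred}^kM);\num0$ denotes $\pt{u_k}$. The
term $k\times M=M;\dots;M;\num0$, with $k$ copies of $M$, denotes $\pt{ku_0}$.

Division comes from $\am$. For $k\ge2$ and $x$ fresh, put
\[
\op{shrink}_k(M)=\am\big(\lambda x.\,(M;\num0)\sqcap(k\times x)\big).
\]
For $q'<1$ we have $\sup_t(\min\{u_0,kt\}-q't)=(1-q'/k)u_0$, also when $u_0=\infty$. So this term
denotes $\pt{(1-1/k)u_0}$. Since $\prod_{k=2}^m(1-1/k)=1/m$, the term
\[
\op{scale}(l/m,M)=l\times\op{shrink}_2(\cdots\op{shrink}_m(M)\cdots)
\]
denotes $\pt{(l/m)u_0}$. Next, $\Leg_qg=\Leg_1(g(-/q))$ for $q>0$. So we put
\[
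\op{leg}(0,G)=G\,\Omega,\qquad
\op{leg}(q,G)=\am\big(\lambda x.\,G(\op{scale}(1/q,x))\big)\quad(q>0).
\]
The $0$-th coordinate of $\op{leg}(q,G)$ is $\Leg_q(t\mapsto\model G(\pt t)_0)$. The term
$(M;\num0)\sqcap\op{succ}\,N$ denotes $u_0\cons v$. Hence, if we put
\begin{align*}
\op{coef}((),H)&=H\,\Omega,\\
\op{coef}(q\cons\mu,H)&=\op{leg}\big(q,\ \lambda y.\,
   \op{coef}(\mu,\ \lambda x.\,H((y;\num0)\sqcap\op{succ}\,x))\big),
\end{align*}
then the $0$-th coordinate of $\op{coef}(\mu,H)$ is $\partial_\mu(\model H(-)_0)$. Finally, for
$\mu=(q_0,\dots,q_{k-1})$, the term
\[
\op{dot}(\mu,M)=\op{scale}(q_0,\op{at}(M,0));\dots;\op{scale}(q_{k-1},\op{at}(M,k-1));\num0
\]
denotes $\pt{\mu u}$.

Each of these families is given by recursion on its numerical parameters. Computable functions are
definable on numerals at cost $0$, as in PCF. So, using $\mathbf Y$, each family is a single term
that takes codes for these parameters as arguments. Writing $j=[\mu_j,n_j]$, the maps $\graph$ and
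$\fun$ are denoted respectively by
\begin{gather*}
\lambda f.\ \op{choose}\big(\lambda j.\ \op{coef}(\mu_j,\lambda x.\,\op{at}(fx,n_j));\,j\big),\\
\lambda c\,x.\ \op{choose}\big(\lambda j.\ \op{at}(c,j);\,\op{dot}(\mu_j,x);\,n_j\big).\qedhere
\end{gather*}
\end{proof}

\subparagraph*{The Relative Distance}

For $0<\kappa<\infty$ we define a change of the unit of cost, which is an automorphism of the concave
space $D_A$:
\[
\kappa\odot u=\kappa u\quad\text{at }\iota,\qquad
(\kappa\odot f)(x)=\kappa\odot f(\kappa^{-1}\odot x)\quad\text{at }A\to B.
\]
By definition, $(\kappa\odot f)(\kappa\odot x)=\kappa\odot f(x)$.

\begin{lemma}\label{lem:scale}
We have $s_A(\kappa\odot x)=\kappa\,s_A(x)$ and $r_A(\kappa u)=\kappa\odot r_A(u)$. Hence
$x\le\kappa\odot x$ when $\kappa\ge1$.
\end{lemma}

\begin{proof}
We have $\graph(\kappa\odot f)=\kappa\,\graph(f)$ by \eqref{eq:equiv}, and
$\fun(\kappa c)=\kappa\odot\fun(c)$ by inspection. The two equations follow by induction on $A$ from
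the formulas of Theorem~\ref{thm:ccc}. The last claim holds because $s_A$ reflects the order.
\end{proof}

The \emph{relative distance} on $D_A$, and the \emph{contextual distance} on closed programs of type
$A$, are
\begin{align*}
\delta_A(x,y)&=\inf\{\log\kappa\mid\kappa\ge1,\ y\le\kappa\odot x\},\\
\delta^{\mathrm{ctx}}_A(M,N)&=\inf\{\log\kappa\mid\kappa\ge1,\
   \cost(C[N])\le\kappa\,\cost(C[M])\text{ for all }C\}.
\end{align*}
Here $C$ ranges over \emph{all} closed contexts of type $\iota$, with no bound on copying or
recursion. We can now state the main theorem.

\begin{theorem}[Full abstraction]\label{thm:fa}
Let $M,N:A$ be closed programs of $\PCFA$, and let $\kappa\ge1$. The following are equivalent:
\begin{enumerate}
\item $\cost(C[N])\le\kappa\,\cost(C[M])$ for all contexts $C$;
\item $\cost(S_AN)\le\kappa\,\cost(S_AM)$;
\item $\model N\le\kappa\odot\model M$.
\end{enumerate}
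In particular, $N$ is at least as cheap as $M$ in every context iff $\model N\le\model M$, and
$\delta^{\mathrm{ctx}}_A(M,N)=\delta_A(\model M,\model N)$.
\end{theorem}

\begin{proof}
Clearly 1) implies 2). By adequacy, Proposition~\ref{prop:retract} and Lemma~\ref{lem:scale},
condition 2) says that $s_A\model N\le s_A(\kappa\odot\model M)$, which gives 3). Assume 3), and let
$c=\model{\lambda z.C[z]}$. By monotonicity and Lemma~\ref{lem:scale},
\[
c(\model N)\le c(\kappa\odot\model M)\le(\kappa\odot c)(\kappa\odot\model M)=\kappa\,c(\model M).
\]
Adequacy gives 1).
\end{proof}

\begin{corollary}
The distance $\delta_A$ is a generalized metric, and
\[
\delta_B(f(x),g(y))\le\max\{\delta_{A\to B}(f,g),\ \delta_A(x,y)\}.
\]
At every type, the values of the contextual distance are dense in $[0,\infty)$.
\end{corollary}

\begin{proof}
The triangle inequality holds because $\odot$ is a monotone group action. By Lemma~\ref{lem:scale},
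the set of $\kappa\ge1$ with $y\le\kappa\odot x$ is upward closed. If $g\le\kappa\odot f$ and
$y\le\kappa\odot x$, then $g(y)\le\kappa\odot f(x)$, which gives the displayed inequality. Finally,
for rationals $0<\alpha\le\beta$, the distance from $\lambda\vec x.\,\op{pay}_\alpha\num0$ to
$\lambda\vec x.\,\op{pay}_\beta\num0$ is $\log(\beta/\alpha)$.
\end{proof}

\subparagraph*{Definability}

We call $u\in\U$ \emph{computable} if the set $\{(n,\alpha)\in\N\times\Q\mid u_n<\alpha\}$ is
recursively enumerable. We call $x\in D_A$ computable if $s_A(x)$ is.

\begin{theorem}\label{thm:def}
An element of $D_A$ is denoted by a closed program iff it is computable. Every element of $D_A$ is the
infimum of a decreasing sequence of such elements.
\end{theorem}

\begin{proof}
We have $s_A\model M=\cost(S_AM)$, which is computable since runs can be enumerated. Conversely, let
$u=s_A(x)$ be computable. If $u=\top$, then $R_A\Omega$ denotes $x$. Otherwise let $(n_j,\alpha_j)_j$
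be a computable enumeration of the pairs with $u_{n_j}<\alpha_j$. The program
\[
P=\op{choose}\big(\lambda j.\ \op{scale}(\alpha_j,\op{pay}_1\num0);\,n_j\big)
\]
denotes $u$, so $R_AP$ denotes $x$. For the last claim, every $u\in\U$ is a decreasing infimum of
vectors with finitely many finite entries, all rational. These vectors are definable, and $r_A$
commutes with such infima.
\end{proof}

\subparagraph*{First-Order Operators are not Enough}

By a \emph{first-order extension} of $\PCFL$ we mean $\PCFL$ together with any family of constants of
types $\iota\to\dots\to\iota$, interpreted in the model. The observable cost of a closed term of type
$\iota$ is its denotation. For $\PCFL$ itself this is the operational cost, by adequacy.

\begin{theorem}\label{thm:fo}
There are two closed $\PCFL$ programs of type $((\iota\to\iota)\to\iota)\to\iota$ that have different
denotations, and that have the same cost in all contexts of every first-order extension.
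\end{theorem}

\begin{proof}
Fix an extension, and call an element \emph{definable} if it is denoted by a closed term of it. Consider
\[
G_1=\lambda x.\,(x;\op{pay}_1\num0)\sqcap\op{pay}_2\num0,\qquad
G_2=\lambda x.\,(x;x;\num0)\sqcap\op{pay}_2\num0,\qquad
G_3=\lambda x.\,\op{pay}_2\num0.
\]
They denote $f_i(u)=\pt{g_i(u_0)}$, where $g_1(t)=\min\{1+t,2\}$, $g_2(t)=\min\{2t,2\}$ and $g_3(t)=2$.
Note that $g_1\ge g_2$ and $2g_1=g_2+g_3$. Let
\[
M=\lambda F.\ FG_2;FG_3;\num0,\qquad N=\lambda F.\ MF\sqcap(FG_1;FG_1;\num0).
\]
We have $\Leg_1g_1=\Leg_1g_2=1$ and $\Leg_1g_3=2$. So at the argument $\am$ the two programs give
$\pt3$ and $\pt2$, and their denotations differ.

We show that they agree on definable arguments. Take the ternary logical relation that is given at
$\iota$ by
\[
\mathcal S=\{(u^1,u^2,u^3)\in\U^3\mid u^1\ge u^2,\ \ 2u^1\ge u^2+u^3\}.
\]
It contains the diagonal and is closed under infima. It is preserved by every concave map $h$, of any
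arity, since
\[
h(u^1)\ge h\big(\tfrac12(u^2+u^3)\big)\ge\tfrac12\big(h(u^2)+h(u^3)\big).
\]
By the fundamental lemma of logical relations, every definable element is related to itself. The triple
$(f_1,f_2,f_3)$ is related as well. Indeed, if $t_1\ge t_2$, then $g_1(t_1)\ge g_2(t_2)$ and
$2g_1(t_1)\ge g_2(t_2)+2$. So every definable $F$ satisfies $2F(f_1)_0\ge F(f_2)_0+F(f_3)_0$, and hence
$\model M(F)=\model N(F)$.

It remains to pass to arbitrary contexts. For $x\in D_A$ and definable $y\in D_A$, define a logical
relation $x\lhd y$ by $y\le x$ at $\iota$. It holds when $x=\top$, and it is closed under decreasing
infima in $x$. The first-order constants are monotone. So the fundamental lemma gives $y\lhd y$ for all
definable $y$. Since $\model M$ and $\model N$ agree on definable arguments, we get $\model M\lhd\model N$
and $\model N\lhd\model M$. Thus $c(\model M)=c(\model N)$ for every definable $c$ with values in $\U$.
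\end{proof}

\section{Lipschitz Constants are Taylor Degrees}\label{sec:lip}

We now return to the additive distance $d$. Let $f:D\to E$ be a morphism between arbitrary tropical
domains, and let $K>0$. Since $f$ is monotone, it is $K$-Lipschitz iff $f(x+t)\le f(x)+Kt$ for all $x$
and all finite $t$.

Let $c=s_{[D,E]}(f)$, and let $c^{<K}$ be obtained from $c$ by replacing with $\infty$ the entries
$c_{[\mu,n]}$ with $|\mu|\ge K$. The \emph{Taylor truncation} of $f$ is the morphism
$f_{<K}=r_{[D,E]}(c^{<K})$. It keeps the monomials that use the input fewer than $K$ times.

\begin{theorem}\label{thm:lip}
\begin{enumerate}
\item $f_{<K}$ is $K$-Lipschitz, and it decreases to $f$ as $K\to\infty$.
\item $f_{<K}$ is the infimum of the morphisms $g\ge f$ that are $q$-Lipschitz for some $q<K$.
\item $\inf\{K\mid f\text{ is $K$-Lipschitz}\}=\inf\{K\mid f=f_{<K}\}$.
\end{enumerate}
\end{theorem}

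\begin{proof}
1). We have $\fun(c^{<K})(u+t)\le\fun(c^{<K})(u)+Kt$, and $s_D,r_E$ are monotone and commute with
shifts. Moreover $c^{<K}$ decreases to $c$, and we apply Lemma~\ref{lem:dom} to $r_{[D,E]}$.

2). In the same way $f_{<K}=\inf_{q<K}f_{<q}$, where $f_{<q}\ge f$ is $q$-Lipschitz. So it remains to
show that $f_{<K}\le g$ when $g\ge f$ is $q$-Lipschitz with $q<K$. Fix $x$ and $n$, and put $u=s_D(x)$ and
$b=s_E(g(x))_n$. It suffices to show that $\fun(c^{<K})(u)_n\le b$, and we may assume $b<\infty$. Let
$h=(s_E\circ f\circ r_D)(-)_n$, so that $c_{[\mu,n]}=\partial_\mu h$. For finite $t$ let
\[
\gamma(t)=h(u+t)=\inf_{\mu\in W}\{(\partial_\mu h+\mu u)+|\mu|\,t\}.
\]
Since $\gamma(t)=s_E(f(x+t))_n\le b+qt$, we have $\Leg_K\gamma\le b$. Let $\eta>0$. By
Lemma~\ref{lem:leg}.1, there are finitely many $\mu^i\in W$ and rational weights $p_i$ such that
$\nu=\sum_ip_i\mu^i$ and $\bar c=\sum_ip_i\,\partial_{\mu^i}h$ satisfy
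\[
|\nu|<K\qquad\text{and}\qquad\bar c+\nu u<b+\eta.
\]
Each monomial of $h$ lies above $h$, so $h(v)\le\bar c+\nu v$ for all $v$. Take $\mu=(1+\epsilon)\nu$ with
$\epsilon>0$ rational. Proposition~\ref{prop:taylor}.3 gives $\partial_\mu h\le\bar c$. For $\epsilon$ small
enough, we thus have $|\mu|<K$ and $\partial_\mu h+\mu u<b+\eta$.

3). If $f=f_{<K}$, then $f$ is $K$-Lipschitz by 1). If $f$ is $q$-Lipschitz, then $f=f_{<K}$ for all
$K>q$ by 2).
\end{proof}

By Theorem~\ref{thm:ccc} and Proposition~\ref{prop:metric}, this applies to all higher-order functionals
over cocompletions of separable generalized metric spaces. For programs, it gives a converse to the fact
that bounded duplication implies a Lipschitz condition.

\begin{corollary}
Let $M:A\to B$ be a closed program with $q$-Lipschitz denotation, and let $K>q$ be rational. Then $M$ is
contextually equivalent to the program $R_{A\to B}\,P$, where $P$ returns only the Taylor coefficients of
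$M$ of degree less than $K$.
\end{corollary}

\begin{proof}
Let $P=\op{choose}(\lambda j.\,Q_j)$, where $Q_j=\op{at}(S_{A\to B}M,j);j$ if $|\mu_j|<K$, and $Q_j=\Omega$
otherwise. Then $R_{A\to B}P$ denotes $\model M_{<K}=\model M$, and we apply Theorem~\ref{thm:fa}.
\end{proof}

\begin{example}
Consider $M=\lambda x\,f.\ f(x;\num0)\sqcap(x;x;f\num0)$. The left branch passes $x$ to an unknown
function, which may copy it arbitrarily often. So counting occurrences gives no Lipschitz constant in $x$.
However, if $t=x_0$, then the cost of the result $n$ is $\min\{g(t),\,2t+g(0)\}$, where
$g(t)=f(\pt t)_n$. This function is concave, lies below $g(0)+2t$, and equals $g(0)$ at $0$. Hence it is
$2$-Lipschitz. By the corollary, $M$ is equivalent to its truncation at any rational degree $K>2$.
\end{example}

\section{Related Work}

The weighted relational models and the language $\PCFL$ are due to Laird, Manzonetto, McCusker and Pagani
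\cite{LMMP13}, who prove adequacy and show that full abstraction fails. The metric and differential study
of the tropical model is due to Barbarossa and Pistone \cite{BP1}. They prove that power series are concave
and that bounded programs are Lipschitz, and they remark that reading a matrix as a function is a convex
conjugation. Their sequel \cite{BP2} uses Newton polytopes to select the most likely runs of a program. We
use the inverse conjugation, as a morphism of the model and as a program. The convex analysis behind
Lemma~\ref{lem:leg} is classical \cite{Roc70}, as are Lipschitz envelopes \cite{RW98} and the use of mixed
strategies under budget constraints \cite{Alt99}. Willerton \cite{Wil15} treats the Legendre transform in
enriched category theory.

The plan of Section~\ref{sec:fa} follows Plotkin \cite{Plo77}: a missing operator explains the failure of
full abstraction, and adding it gives definability. The use of a universal type goes back to Scott
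\cite{Sco76} and is developed by Longley \cite{Lon03}. The relation in Theorem~\ref{thm:fo} is in the style
of Sieber \cite{Sie92}. Theorem~\ref{thm:collapse} is a quantitative analogue of Ehrhard's theorem that the
Scott model is the extensional collapse of the relational model \cite{Ehr12}. Theorem~\ref{thm:ccc} is an
analogue of Crubill\'e's theorem that stable functions on discrete cones are power series \cite{Cru18}.

Several full abstraction results are known for other quantitative languages. Ghica's slot games
\cite{Ghi05} capture Sands's improvement preorder \cite{San91} for a concurrent language with state.
Probabilistic coherence spaces are fully abstract for the equivalence of probabilistic PCF \cite{EPT18}.
Goubault-Larrecq \cite{GL19} treats probabilistic and non-deterministic choice by adding operators that
include threshold tests on probabilities. A threshold test on costs is not concave and would make the
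relative distance collapse, whereas $\am$ preserves both concavity and this distance.

Metric models of graded calculi \cite{RP10,AGHKC17} control copying through types. For unrestricted calculi,
Crubill\'e and Dal Lago \cite{CDL17} study the trivialisation of the probabilistic contextual distance, and
Ehrhard \cite{Ehr22} avoids it by taming the contexts. Cartesian closed categories of metric spaces are
studied in \cite{DHLP22}, and \cite{DHP26} discusses obstacles to a contextual notion of distance for
differential logical relations. At ground type, our $\delta$ is an asymmetric form of Thompson's metric
\cite{Tho63}. To our knowledge, Theorem~\ref{thm:fa} is the first full abstraction theorem for a tropical
model of functions, whether for the order or for a contextual distance.

\section{Conclusion and Future Work}

The Legendre transform removes the mismatch between the two readings of tropical semantics. It gives every
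concave functional Taylor coefficients that depend only on the function. These coefficients can be computed
by a program, they determine the Lipschitz constant, and they record exactly what contexts can observe.

Two limits should be kept in mind. First, our full abstraction theorem concerns $\PCFA$. We do not construct
a fully abstract model of $\PCFL$ alone. Theorem~\ref{thm:fo} shows that such a model must exclude $\am$, and
Kripke logical relations in the style of \cite{OR95} are a natural tool for this. Second, our Taylor theory
covers cocompletions of separable generalized metric spaces and their function spaces, but not arbitrary
$\Lawv$-modules. It would also be interesting to find a model of linear logic whose coKleisli category is the
category of tropical domains.

\appendix

\section{Proofs from Section~\ref{sec:pcf}: Theorem~\ref{thm:adequacy}}\label{app:adequacy}

In this appendix, closed terms may contain meters. A \emph{valuation} $\theta$ maps meters to $[0,\infty)$. We
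interpret a meter by $\model a^\theta=\pt{\theta(a)}$, and we put
\[
\cost^\theta(M)_n=\inf\{w(\theta)\mid M\Downarrow^wn\}.
\]
Derivations are stable under permutations of meters, and every meter in the weight of a run of $M$ occurs in
$M$. For programs without meters, neither $\model M^\theta$ nor $\cost^\theta(M)$ depends on $\theta$.

\subparagraph*{Soundness}

We show by induction on derivations that $M\Downarrow^wn$ implies $\model M^\theta_n\le w(\theta)$ for all
$\theta$. The rules for $\beta$ and $\mathbf Y$ preserve denotations, and the first-order rules are immediate.
For $\am$, we apply the induction hypothesis to the valuation that agrees with $\theta$ except that it sends $a$
to $t$. As $a$ occurs neither in $M$ nor in $w_i$, we get
\[
\model M^\theta(\pt t)_n\le w_i(\theta)+q_it\qquad\text{for all $i$ and all finite $t$}.
\]
The average of these lines has slope less than $1$ and intercept $\sum_ip_iw_i(\theta)$. So this intercept
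bounds $\model{\am\,M}^\theta_n$.

\subparagraph*{Completeness}

Fix a valuation $\theta$ that takes each value in $\Q_{\ge0}$ on infinitely many meters. We relate elements of
$D_A$ to closed terms of type $A$. At $\iota$, we put $u\lhd M$ iff $\cost^\theta(M)\le u$. At arrow types, we put
$f\lhd M$ iff $x\lhd N$ implies $f(x)\lhd MN$. By induction on types:
\begin{itemize}
\item $\top\lhd M$, and the set of $x$ with $x\lhd M$ is closed under decreasing infima;
\item $x\lhd M[N/y]\,\vec P$ implies $x\lhd(\lambda y.M)N\vec P$;
\item $x\lhd M(\mathbf YM)\vec P$ implies $x\lhd\mathbf YM\vec P$.
\end{itemize}
We prove by induction on terms that $\model M^\theta(\vec x)\lhd M[\vec N/\vec y]$ whenever $\vec x\lhd\vec N$.
Variables, meters, abstraction and application are immediate from the above. For each first-order operator, the
cost of the compound term is obtained from the costs of its subterms by the monotone map that interprets the
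operator. For $\mathbf Y$, if $f\lhd M$, then $f^k(\top)\lhd\mathbf YM$ for all $k$, so
$\mathrm{fix}(f)\lhd\mathbf YM$.

For $\am$, let $f\lhd M$ and fix $n$. Take a meter $a$ that does not occur in $M$, and let $(w_i+q_ia)_{i\in I}$
be the weights of the runs of $Ma$ with result $n$. Put
\[
\gamma(t)=\inf_{i\in I}\{w_i(\theta)+q_it\}.
\]
By the rule for $\am$ and Lemma~\ref{lem:leg}.1, we have $\cost^\theta(\am\,M)_n=\Leg_1\gamma$. Given
$t\in\Q_{\ge0}$, choose a meter $b$ that does not occur in $M$ and has $\theta(b)=t$. Then $\pt t\lhd b$, so
$f(\pt t)\lhd Mb$. Renaming $a$ to $b$, we obtain
\[
\gamma(t)=\cost^\theta(Mb)_n\le f(\pt t)_n.
\]
This inequality extends to all finite $t$, since $\gamma$ is monotone and $f$ commutes with decreasing infima. Hence
$\Leg_1\gamma\le\am(f)_n$, that is, $\am(f)\lhd\am\,M$.

For a closed program $M:\iota$ we conclude that $\cost(M)\le\model M$. Together with soundness, this proves the
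theorem.\qed

\end{document}
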